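\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\be}{\mathfrak b}
\newcommand{\g}{\mathfrak g}
\newcommand{\q}{\mathfrak q}
\newcommand{\te}{\mathfrak t}
\newcommand{\ut}{\mathfrak u}
\newcommand{\N}{\mathcal N}
\newcommand{\co}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\bbk}{\mathbb F}
\newcommand{\kf}{\varkappa}
\newcommand{\wP}{\widehat P}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Feigin's contraction and lines in a semisimple orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}
\noindent
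We work over an algebraically closed field $\bbk$ of characteristic zero.
Throughout, $\g=\ut\oplus\te\oplus\ut^-$ is a triangular decomposition of the Lie
algebra of a connected semisimple group $G$. We put $\be=\te\oplus\ut$,
$l=\dim\te$, $n=\dim\ut$, and write $B,T,U,U^-$ for the connected subgroups with
Lie algebras $\be,\te,\ut,\ut^-$. Feigin's contraction of $\g$ \cite{F} is the Lie
algebra $\q=\be\ltimes\g/\be$, in which $\g/\be$ is an abelian ideal. It is the Lie
algebra of $Q=B\ltimes N$, where $N=\exp(\g/\be)$ is a vector group.

Panyushev and Yakimova \cite{PY1} proved that, for both $X=\q$ and $X=\q^*$, the
algebra $\bbk[X]^Q$ is freely generated by $l$ explicit polynomials, that these
also generate the field $\bbk(X)^Q$, and that $\bbk[X]$ is a free
$\bbk[X]^Q$-module. Consequently, the enveloping algebra of $\q$ is free over its
centre. The purpose of this note is to give a short and uniform proof of all these
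assertions.

The difficult one is the freeness of the module $\bbk[\q^*]$, which amounts to
computing the dimension of the null-cone in $\q^*$. In \cite{PY1}, the dimension
formula for orbital varieties reduces this to the inequality
\begin{equation}\label{eq:ineq}
  \dim\g^e+2\dim\operatorname{span}\{(df_1)_e,\dots,(df_l)_e\}\ge 3l ,
\end{equation}
where $e\in\g$ is nilpotent and the $f_i$ are basic invariants of $G$. This
inequality is established in \cite[Theorem\,10.6]{P2} by a case-by-case check.

We do not subdivide the null-cone according to nilpotent orbits. Instead, we add
equations to it, so that the solutions become lines in a single regular semisimple
orbit. The family of these lines is isotropic, because a certain polynomial in one
variable has no pole at infinity and vanishes at zero (Section~\ref{s:lines}).
Krull's theorem then gives the dimension of the null-cone. Generators of the
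algebras and fields of invariants are found by restriction to an affine subspace
(Sections~\ref{s:adj} and \ref{s:coadj}). The Lie-theoretic input is Chevalley's
theorem, the Bruhat decomposition, and the principal $\mathfrak{sl}_2$-triple. We
need neither \eqref{eq:ineq} nor the other tools of \cite{PY1}: Igusa's lemma,
Rosenlicht's theorem, Kostant's regularity criterion, and orbital varieties.
In Section~\ref{s:further}, which is not part of the main proof, the same estimate
yields classification-free proofs of \eqref{eq:ineq} and of Elashvili's equality
$\ind\g^e=l$.

The dimension of the null-cone can also be read off from the first-order case of a
theorem of Bouthier, Kazhdan, and Varshavsky \cite[Theorem\,3.4.7]{BKV}, which says
that the Chevalley map is flat on every truncation of an Iwahori subalgebra. We do
not use that more general theorem and have not compared its proof with ours.
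Several ideas below have precedents. The isotropy argument is an elementary
relative of the proof that the global nilpotent cone is Lagrangian \cite{G}. Our
variety of lines was suggested by the affine Springer fibre of $th$, with $h$
regular semisimple and $t$ the loop parameter, whose dimension is known from
\cite{KL}. Its equations come from the bi-homogeneous components of the $f_i$
studied in \cite{PY3}, and bounding a dimension by imposing further equations is
familiar from jet schemes \cite{EMY}. Restriction to an affine subspace goes back
to Kostant \cite{K2}, and a version of it is applied to contractions in
\cite[Section\,3]{PY2}.

\medskip\noindent
{\sl Notation.}\nopagebreak

-- \ We write $\kf$ for the Killing form, $\perp$ for orthogonality with respect
to it, and $\g^x$ for the centraliser of $x$. Thus $\be^\perp=\ut$ and
$(\g^x)^\perp=[\g,x]$.

-- \ $f_1,\dots,f_l$ are homogeneous free generators of $\bbk[\g]^G$, and
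$m_i=\deg f_i-1$. As is well known, $m_i\ge1$ and $\sum_i m_i=n$.

-- \ $\cS(\q)=\bbk[\q^*]$ is the symmetric algebra of $\q$, and $\mathcal Z(\q)$
is the centre of the enveloping algebra $\mathcal U(\q)$.

-- \ The index of a Lie algebra, $\ind$, is the least dimension of a stabiliser in
its coadjoint representation.

\section{On lines in a regular semisimple orbit}\label{s:lines}

\noindent
In this section, we prove the dimension estimate on which the note rests.
Fix a regular element $h\in\te$ and set $\co=\Ad(G)h\simeq G/T$. Then
$\dim\co=2n$. We recall three standard facts.

\textbullet\ \ $\co=\{x\in\g\mid f_i(x)=f_i(h)\text{ for all }i\}$. Indeed, the
semisimple part of such an $x$ is conjugate to $h$, so its nilpotent part lies in
a Cartan subalgebra and is zero.

\textbullet\ \ The tangent spaces $T_x\co=[\g,x]$ carry the Kirillov--Kostant form
\begin{equation}\label{eq:omega}
   \omega_x([a,x],v)=\kf(a,v)\qquad(a\in\g,\ v\in T_x\co),
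\end{equation}
which is a regular, non-degenerate, $G$-invariant $2$-form on $\co$.

\textbullet\ \ The subvarieties $h+\ut=\Ad(U)h$ and $h+\ut^-=\Ad(U^-)h$ are
isotropic, since $\kf$ vanishes on $\ut$ and on $\ut^-$. The fibres of the smooth
$G$-equivariant morphism
\[
   \beta:\co\to G/B,\qquad \beta(\Ad(g)h)=gB,
\]
are the translates of $h+\ut$. Hence $\ker d\beta_x$ is isotropic for each
$x\in\co$.

Consider the closed subvariety
\[
   Y=\{(u,\eta)\in\ut\times\ut^-\mid h+\eta+su\in\co\ \text{ for all } s\in\bbk\}.
\]

\begin{thm}\label{thm:lines}
We have $\dim Y\le n$.
\end{thm}
\begin{proof}
Let $Z$ be a smooth dense open subset of an irreducible component of $Y$.

1) \ Define $\varphi:Z\times\mathbb A^1\to G/B$ by
$\varphi((u,\eta),s)=\beta(h+\eta+su)$. As $G/B$ is projective, $\varphi$ extends
to the complement of a closed subset of codimension at least $2$ in
$Z\times\mathbb P^1$. That subset does not dominate $Z$. After shrinking $Z$, we
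may therefore assume that $\varphi$ is regular on $Z\times\mathbb P^1$. Since $B$
has finitely many orbits in $G/B$, after shrinking again we may assume that
$\varphi(Z\times\{\infty\})$ lies in one $B$-orbit.

2) \ Fix $z=(u,\eta)\in Z$ and two tangent vectors
$\tau_j=(u_j,\eta_j)\in T_zZ\subset\ut\times\ut^-$, $j=1,2$. For $s\in\bbk$, put
\[
  x(s)=h+\eta+su,\qquad v_j(s)=\eta_j+su_j\in T_{x(s)}\co,\qquad
  p(s)=\omega_{x(s)}(v_1(s),v_2(s)).
\]
The function $p$ is regular on $\mathbb A^1$, so it is a polynomial. Since
$h+\ut^-$ is isotropic, $p(0)=0$.

3) \ We show that $p$ is constant. Let $E$ be the pull-back of the tangent bundle
of $G/B$ under $\varphi(z,\cdot):\mathbb P^1\to G/B$. The infinitesimal action
$a\mapsto a{\cdot}\varphi(z,s)$ maps the trivial bundle with fibre $\g$ onto $E$.
By step 1), $s\mapsto d\varphi_{(z,s)}(\tau_j,0)$ is a regular section of $E$, and
its value at $\infty$ is $b_j{\cdot}\varphi(z,\infty)$ for some $b_j\in\be$. A
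surjection of vector bundles splits locally. Hence this section lifts, near
$\infty$, to a regular $\g$-valued function $a_j(s)$ with $a_j(\infty)=b_j$.

Because $\beta$ is equivariant, the lifting property means that
$v_j-[a_j,x]\in\ker d\beta_x$ for all but finitely many $s$. This kernel is
isotropic, so $\omega_x(v_1-[a_1,x],\,v_2-[a_2,x])=0$. Expanding by
\eqref{eq:omega}, we get
\[
   p(s)=\kf(a_1,v_2)-\kf(a_2,v_1)-\kf([a_1,a_2],x).
\]
Thus $p(s)/s$ is regular at $\infty$, where it takes the value
\[
   \kf(b_1,u_2)-\kf(b_2,u_1)-\kf([b_1,b_2],u).
\]
This is zero, since $\kf(\be,\ut)=0$. Hence the polynomial $p$ is constant.

4) \ It follows that $p(1)=p(0)=0$ for all $\tau_1,\tau_2$. So the injective linear
map $(u',\eta')\mapsto u'+\eta'$ takes $T_zZ$ to an isotropic subspace of the
$2n$-dimensional symplectic space $T_{x(1)}\co$. Therefore $\dim Z\le n$.
\end{proof}

\section{Adjoint invariants of $Q$}\label{s:adj}

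\noindent
The following well-known observation handles polynomial and rational invariants at
once. It will serve for both representations of $Q$.

\begin{lm}\label{lm:slice}
Let $X$ be a finite-dimensional $Q$-module and $\Sigma\subset X$ an affine subspace
such that $Q{\cdot}\Sigma$ is dense in $X$. Suppose that
$y_1,\dots,y_l\in\bbk[X]^Q$ restrict to a system of affine coordinates on $\Sigma$.
Then the $y_i$ are algebraically independent, $\bbk[X]^Q=\bbk[y_1,\dots,y_l]$, and
$\bbk(X)^Q=\bbk(y_1,\dots,y_l)$.
\end{lm}
\begin{proof}
The $y_i$ are independent because their restrictions are. Let $r\in\bbk(X)^Q$. Its
domain of definition $D$ is open and $Q$-stable, and hence meets $\Sigma$. So there
are polynomials $R_1$ and $R_2\ne0$ in $l$ variables such that $R_2(y)r-R_1(y)$
vanishes on $D\cap\Sigma$. If $r\in\bbk[X]$, we can take $R_2=1$. Being invariant,
this function vanishes on the dense set $D\cap Q{\cdot}\Sigma$. Thus
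$r=R_1(y)/R_2(y)$.
\end{proof}

\begin{thm}\label{thm:adj}
The projection $\q\to\q/(\ut\ltimes\g/\be)\simeq\te$ identifies $\bbk[\q]^Q$ with
$\bbk[\te]$ and $\bbk(\q)^Q$ with $\bbk(\te)$. The $\bbk[\q]^Q$-module $\bbk[\q]$
is free.
\end{thm}
\begin{proof}
(Cf.\ \cite[Remark\,2.5]{PY1}.) The projection kills $[\q,\q]$, and $Q$ is
connected, so the projection is $Q$-invariant. The differential of the action map
$Q\times\te\to\q$ at $(1,h)$ has image $[\q,h]+\te=\q$. Hence $Q{\cdot}\te$ is
dense, and Lemma~\ref{lm:slice} applies with $\Sigma=\te$. Finally, a polynomial
ring is free over the subring generated by some of its variables.
\end{proof}

\section{Coadjoint invariants of $Q$}\label{s:coadj}

\noindent
In this section, we find the dimension of the null-cone and deduce from it all the
assertions on $\q^*$.

Identify $\q^*$ with $\ut\times\g/\ut$, letting $(u,\xi)$ take the value
$\kf(\xi,b)+\kf(u,\eta)$ at $(b,\eta)\in\q$. Then $g\in B$ and $\exp(\eta)\in N$
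act by
\begin{equation}\label{eq:action}
  g{\cdot}(u,\xi)=(\Ad(g)u,\Ad(g)\xi),\qquad
  \exp(\eta){\cdot}(u,\xi)=(u,\xi+[\eta,u]).
\end{equation}

The value of $f_i$ at a point of $\be$ depends only on its $\te$-component, since
$h'+\ut=\Ad(U)h'$ for every regular $h'\in\te$. Hence
$f_i(u+sb)=s^{m_i+1}f_i(b)$ for $u\in\ut$ and $b\in\be$. In particular, $f_i(u)=0$
and $(df_i)_u$ vanishes on $\be$. Following \cite{PY1}, we may therefore define
$\wP_i\in\bbk[\q^*]$ by
\[
   \wP_i(u,\xi)=(df_i)_u(\xi),\qquad i=1,\dots,l .
\]
This polynomial depends only on $u$ and on $\xi$ modulo $\be$. As $f_i$ is
homogeneous, Taylor's formula at $u$ gives
\begin{equation}\label{eq:top}
  f_i(\xi+su)=s^{m_i}\wP_i(u,\xi)+(\text{terms of lower degree in }s)
  \qquad(u\in\ut,\ \xi\in\g).
\end{equation}

\begin{lm}\label{lm:inv}
Each $\wP_i$ is $Q$-invariant.
\end{lm}
\begin{proof}
The $G$-invariance of $f_i$ gives $(df_i)_{\Ad(g)u}(\Ad(g)\xi)=(df_i)_u(\xi)$ and
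$(df_i)_u([\g,u])=0$. Now use \eqref{eq:action}.
\end{proof}

Let $\N\subset\q^*$ be the set of common zeros of $\wP_1,\dots,\wP_l$.

\begin{prop}\label{prop:null}
The cone $\N$ has codimension $l$ in $\q^*$.
\end{prop}
\begin{proof}
Identifying $\g/\ut$ with $\ut^-\oplus\te$, we have $\N=\N_0\times\te$, where
$\N_0$ is the zero set of the $\wP_i$ in $\ut\times\ut^-$. The codimension is at
most $l$, so it suffices to show that $\dim\N_0\le 2n-l$. For
$(u,\eta)\in\ut\times\ut^-$, we have $f_i(h+\eta)=f_i(h)$, and \eqref{eq:top}
becomes
\begin{equation}\label{eq:pij}
  f_i(h+\eta+su)=f_i(h)+\sum_{j=1}^{m_i}s^j\,p_{ij}(u,\eta),
  \qquad p_{i,m_i}=\wP_i .
\end{equation}
The common zero set of the $\sum_i m_i=n$ polynomials $p_{ij}$ is $Y$. Thus $Y$ is
cut out of $\N_0$ by $n-l$ equations.

Let $C$ be an irreducible component of $\N_0$. It is a closed cone, so it contains
the point $(0,0)\in Y$. Hence $C\cap Y\ne\varnothing$. By Krull's principal ideal
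theorem and Theorem~\ref{thm:lines},
\[
   \dim C-(n-l)\le\dim(C\cap Y)\le n. \qedhere
\]
\end{proof}

\begin{thm}\label{thm:gen}
The polynomials $\wP_1,\dots,\wP_l$ are algebraically independent. They generate
both the algebra $\bbk[\q^*]^Q$ and the field $\bbk(\q^*)^Q$.
\end{thm}
\begin{proof}
Let $e\in\ut$ be a sum of nonzero root vectors, one for each simple root. It
belongs to a principal $\mathfrak{sl}_2$-triple, whence $[\be,e]=\ut$ and
$\dim\g^e=l$ \cite{K1}. In particular, $\Ad(B)e$ is dense in $\ut$. Choose a
complement $V$ to $[\g,e]/\ut$ in $\g/\ut$ and put $\Sigma=\{e\}\times V$. Then
$\dim V=l$. By \eqref{eq:action}, $N{\cdot}\Sigma=\{e\}\times\g/\ut$, so
$Q{\cdot}\Sigma=\Ad(B)e\times\g/\ut$ is dense in $\q^*$.

The restrictions of the $\wP_i$ to $\Sigma$ are $l$ linear forms on $V$. By
invariance and density, a linear relation among them would hold on all of $\q^*$.
Then $\N$ would be defined by $l-1$ equations, contrary to
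Proposition~\ref{prop:null}. So these forms are coordinates on $\Sigma$, and
Lemma~\ref{lm:slice} applies.
\end{proof}

\begin{thm}\label{thm:free}
The $\bbk[\q^*]^Q$-module $\bbk[\q^*]$ is free, with a homogeneous basis.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:null}, $\N$ is a cone of dimension $2n$. So there are
linear forms $y_1,\dots,y_{2n}$ whose only common zero on $\N$ is the origin.
Together with the $\wP_i$, they form a homogeneous system of parameters of
$\bbk[\q^*]$. A polynomial ring is Cohen--Macaulay, so $\bbk[\q^*]$ is a free
graded module over $\bbk[\wP_1,\dots,\wP_l,y_1,\dots,y_{2n}]$. The latter ring is
free over $\bbk[\wP_1,\dots,\wP_l]=\bbk[\q^*]^Q$, with the monomials in the $y_j$
as a basis.
\end{proof}

\begin{cor}
$\mathcal U(\q)$ is a free $\mathcal Z(\q)$-module.
\end{cor}
\begin{proof}
The symmetrisation $\sigma:\cS(\q)\to\mathcal U(\q)$ is an isomorphism of filtered
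$Q$-modules, so $\operatorname{gr}\mathcal Z(\q)=\cS(\q)^Q$. Let $H$ be the linear
span of a basis as in Theorem~\ref{thm:free}. The multiplication map
$\mathcal Z(\q)\otimes\sigma(H)\to\mathcal U(\q)$ is bijective, because its
associated graded map $\cS(\q)^Q\otimes H\to\cS(\q)$ is.
\end{proof}

\begin{rmk}
We also recover \cite[Theorem\,3.9]{PY1}. View $f_i$ as a function of
$(u,\xi)\in\ut\times(\te\oplus\ut^-)$. By \eqref{eq:top}, $\wP_i$ is its component
of highest degree in $u$. Since the $\wP_i$ are algebraically independent, the
highest component of any polynomial in the $f_i$ is a polynomial in the $\wP_i$,
and every monomial in the $\wP_i$ arises in this way. So the highest components of
the $G$-invariants span $\cS(\q)^Q$.
\end{rmk}

\section{Further consequences of the dimension estimate}\label{s:further}

\noindent
From now on, $e\in\g$ is an arbitrary nilpotent element and $2k=\dim\Ad(G)e$. In
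this section only, we use the formula $\dim(\Ad(G)e\cap\ut)=k$, see
\cite[Theorem\,3.3.7]{CG}.

\subsection{}
Reading the reduction of \cite{PY1} backwards, we obtain the inequality on which
that paper relies.

\begin{prop}
Inequality \eqref{eq:ineq} holds.
\end{prop}
\begin{proof}
Let $r$ be the dimension of the span of the $(df_i)_e$. The fibre of $\N_0\to\ut$
over any point of $\Ad(G)e\cap\ut$ is a vector space of dimension $n-r$. Hence
$k+n-r\le2n-l$. Since $\dim\g^e=2n+l-2k$, this is \eqref{eq:ineq}.
\end{proof}

\subsection{}
The next statement is known as Elashvili's conjecture. It was proved for the
classical algebras in \cite{Y} and verified by computer for the exceptional ones in
\cite{dG}. The approach of \cite{CM} is general except for a few orbits. In the
proof below, step 2) is the linear algebra behind Bolsinov's completeness criterion
\cite{B}, which is also used in \cite{CM}. Theorem~\ref{thm:lines} supplies its
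hypothesis for all orbits at once.

\begin{thm}
We have $\ind\g^e=l$.
\end{thm}
\begin{proof}
Vinberg's inequality says that $\ind\g^e\ge l$, see \cite[Section\,1]{P1}. We prove
the opposite inequality.

1) \ By Theorem~\ref{thm:lines}, the fibre of $Y\to\ut$ over some
$u\in\Ad(G)e\cap\ut$ has dimension at most $n-k$. This fibre contains $\eta=0$, and
it is the zero fibre of the map $\ut^-\to\mathbb A^n$,
$\eta\mapsto(p_{ij}(u,\eta))$. So the image of this map has dimension at least $k$,
and its differential has rank at least $k$ at some $\eta$. Put $x=h+\eta$ and
expand the gradients with respect to $\kf$:
\[
   (\operatorname{grad}f_i)(x+su)=\sum_{j\in\mathbb Z}s^jF_{ij},
   \qquad F_{ij}=0\ \text{ unless }\ 0\le j\le m_i .
\]
Let $L$ be the span of all the $F_{ij}$. By \eqref{eq:pij}, the differential of
$p_{ij}(u,\cdot)$ at $\eta$ is $\kf(F_{ij},\cdot)|_{\ut^-}$. So the image of $L$ in
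$\g/(\te\oplus\ut^-)$ has dimension at least $k$. As $x\in\Ad(U^-)h$ is regular
semisimple, the $F_{i0}$ span $\g^x$, and $\g^x\subset\te\oplus\ut^-$. Thus
$\g^x\subset L$, and the space $M=[x,L]$ satisfies $\dim M=\dim L-l\ge k$.

2) \ The gradient of $f_i$ at $x+su$ commutes with $x+su$, that is,
$[u,F_{ij}]=-[x,F_{i,j+1}]$ for all $j$. Hence $M=[u,L]$ and
\[
  \kf([u,F_{ij}],F_{i'j'})=\kf([u,F_{i,j+1}],F_{i',j'-1})=\dots=0 .
\]
Therefore $L+\g^u\subset M^\perp$. This is an equality, because
\[
   \dim(L+\g^u)=\dim M+\dim\g-2k\ge\dim\g-\dim M .
\]
Suppose that $a\in\g^u$ stabilises the linear form $\kf(x,\cdot)|_{\g^u}$, i.e.,
$[x,a]\perp\g^u$. We also have $[x,a]\perp L$, since $a\perp M$. Thus
$[x,a]\in(L+\g^u)^\perp=[x,L]$, and so $a\in L+\g^x=L$. The stabiliser therefore
lies in $L\cap\g^u$, which has dimension $\dim L-\dim[u,L]=l$. As $u$ is conjugate
to $e$, we get $\ind\g^e\le l$.
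\end{proof}

\end{document}
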